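\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Scattering for the energy-critical nonlinear Schr\"odinger equation with trapping potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite energy solution of the defocusing energy-critical Schr\"odinger equation in dimension $d\ge3$ scatters when the potential $V\in L^{d/2}$ is radial and satisfies $V\ge-\frac{(d-2)^2}{4|x|^2}$. The data need not be radial, the potential need not be repulsive or smooth, and the constant is optimal. Any repulsive potential in $L^{d/2}$, radial or not, may be added to $V$.
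\end{abstract}

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{nls}
\left\{\begin{array}{l}
i\partial_tu+\Delta_Vu-|u|^{\frac4{d-2}}u=0,\\
u(0)=u_0\in\dot H^1(\R^d),
\end{array}\right.
\end{equation}
where $d\ge3$, $\Delta_V=\Delta-V$, and $V$ is real valued. Equations of this form model a self-repelling condensate or light beam in an external field. If the field has a well surrounded by a high barrier, a wave can leave the well only by tunnelling. We ask whether every solution nevertheless disperses.

We begin with the case $V=0$. Global well-posedness and scattering are due to Bourgain \cite{Bo} for radial data in low dimensions. For general data they are due to Colliander, Keel, Staffilani, Takaoka, Tao \cite{CKSTT} ($d=3$), Ryckman, Visan \cite{RV} ($d=4$) and Visan \cite{Vi} ($d\ge5$). Most later work with a potential follows the compactness and rigidity scheme of Kenig, Merle \cite{KM}.

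When $V\neq0$, the rigidity step uses a virial or Morawetz identity, in which the potential has a good sign if it is \emph{repulsive}, that is, if $x\cdot\nabla V\le0$. The result closest to ours is that of Cheng, Li, Zhao \cite{CLZ}. They proved scattering for \eqref{nls} when $d\ge7$, $u_0$ is radial, and $V$ is radial, nonnegative and repulsive, with some regularity and fast polynomial decay. Killip, Miao, Visan, Zhang, Zheng \cite{KMVZZ} treated general data for $V=c|x|^{-2}$, $c>-\frac14+\frac1{25}$, in $d=3$. That potential is scale invariant and is not in the class considered here.

For energy-subcritical powers, scattering is known when $V$ is repulsive or has a small non-repulsive part; see Hong \cite{Ho}, Lafontaine \cite{La1}, Carles \cite{Ca} and Dinh \cite{Di}. Forcella, Visciglia \cite{FV} assume repulsivity in one direction only. Lafontaine \cite{La2} allows a sum of two repulsive potentials with convex level sets, for which the trapping is unstable. For general potentials, the results of Tao \cite{Ta} and Soffer, Stewart \cite{SS} split the solution into radiation and a remainder which need not vanish. Whether repulsivity is necessary for large data scattering was asked in \cite{Ho} and again in \cite{FV}.

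We show that for radial potentials it is not necessary in \eqref{nls}. Our assumptions are the following.

\medskip
\noindent{\bf Potential Hypothesis}\\
$V=V_1+V_2$, where $V_1$ and $V_2$ are real valued and\\
{\it (i)} $V_1,V_2\in L^{d/2}(\R^d)$;\\
{\it (ii)} $V_1$ is radial and $V_1(x)\ge-\frac{(d-2)^2}{4|x|^2}$;\\
{\it (iii)} $V_2$ is repulsive: for each $\theta\ge1$, $V_2(\theta x)\le V_2(x)$ for a.e.\ $x$.

\begin{remark}
Every nonnegative radial function in $L^{d/2}$ is allowed, whatever the number and depth of its wells. If $V\in C^1$ and $|V|+|\nabla V|\le C\langle x\rangle^{-N}$ with $N>3$, the hypothesis holds as soon as
\[
\int_r^\infty\max_{|x|=s}\partial_rV(x)\dd s\le\frac{(d-2)^2}{4r^2}\qquad\text{for all }r>0.
\]
Indeed, one may take the left side as $-V_1(r)$.
\end{remark}

\begin{theorem}\label{main}
Let $d\ge3$ and let $V$ satisfy the Potential Hypothesis. For every $u_0\in\dot H^1(\R^d)$, \eqref{nls} has a unique global solution, and
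\[
\|u\|_{L^{\frac{2(d+2)}{d-2}}(\R\times\R^d)}\le C\big(V,\|u_0\|_{\dot H^1}\big).
\]
Moreover, there are $u_\pm,\tilde u_\pm\in\dot H^1$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta_V}u_\pm\|_{\dot H^1}=\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}\tilde u_\pm\|_{\dot H^1}=0.
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the theorem of \cite{CLZ}. It removes the conditions $\partial_rV\le0$ and $d\ge7$, the symmetry of the data, and all regularity of $V$, and it lowers the decay to the scaling-critical class. To our knowledge it is the first large data scattering theorem for an undamped nonlinear Schr\"odinger equation that allows arbitrarily deep potential wells.
\end{remark}

\begin{remark}
The theorem is false if $\frac{(d-2)^2}4$ in (ii) is replaced by any larger number, even for radial $V\in C_c^\infty$. See Proposition \ref{sharp}.
\end{remark}

Part of the argument needs much less. Call a real $V\in L^{d/2}$ \emph{coercive} if, for some $c>0$,
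\[
\|f\|_{\dot H^1_V}^2:=\int_{\R^d}|\nabla f|^2+V|f|^2\dd x\ge c\|\nabla f\|_2^2\qquad\text{for all }f\in\dot H^1.
\]
The Potential Hypothesis implies coercivity (Lemma \ref{fred}).

\begin{theorem}\label{reduction}
Let $d\ge3$ and let $V\in L^{d/2}$ be coercive. Then \eqref{nls} has a unique global solution for every $u_0\in\dot H^1$. The remaining conclusions of Theorem \ref{main} hold if and only if zero is the only solution for which $\{u(t):t\ge0\}$ is precompact in $\dot H^1$.
\end{theorem}

\begin{remark}
One may expect coercivity alone to imply scattering. We do not prove this, not even for all non-radial $V\ge0$. Proposition \ref{nogo} gives a coercive potential for which no multiplier of the type used here exists.
\end{remark}

The main difficulty is the lack of a sign for $\partial_rV$. We overcome it by building the virial weight from the potential. The idea is clearest on a line. If $\phi>0$ solves $\phi''=W\phi$ and $a=\phi^{-2}$, then for test functions $w$,
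\begin{equation}\label{model}
2\Re\int(-w''+Ww)\,\overline{\big(aw'+\tfrac12a'w\big)}\dd r=-4\int\frac{\phi'}{\phi}\,\Big|\Big(\frac w\phi\Big)'\Big|^2\dd r.
\end{equation}
No derivative of $W$ appears. If $W\ge0$, then $\phi$ can be chosen nonincreasing. The right side is then nonnegative, and $a$ is nondecreasing, which gives the defocusing term a good sign as well. The weight grows exponentially across a barrier, and this compensates for the weakness of tunnelling. A refinement of \eqref{model} reaches the Hardy constant. Weights depending on the potential were used by Barcel\'o, Ruiz, Vega \cite{BRV} and Carles \cite{Ca} to absorb a small non-repulsive part; here no smallness is needed.

A second difficulty is the construction of a critical element, since $V$ is rough and, for $d>6$, the derivative of the nonlinearity is only H\"older continuous. We avoid stability theory altogether. As in \cite{Bo}, we cut a time interval into pieces which each carry a bubble. We then count the bubbles by taking weak limits of the nonlinear solutions in orthogonal frames, in the sense of Bahouri, G\'erard \cite{BG} and Keraani \cite{Ke}.

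Section 2 contains the linear estimates and the local theory. In Section 3 we study rescaled potentials and carry out the counting argument. In Section 4 we construct the critical element and the weight, and prove both theorems. Section 5 contains the two examples mentioned above.

\medskip
\noindent{\bf Notation and Preliminaries.}
We write $\langle f,g\rangle=\int f\bar g$ and $D=|\nabla|$, and $\cL=-\Delta_V$ is the self-adjoint operator with form domain $H^1$. The Littlewood--Paley projections are $P_N$, $N\in2^{\mathbb Z}$, and $\psi$ is the real radial kernel of $P_1$. Constants may depend on $d$ and $V$. A pair $(\gamma,p)$ is admissible if $2\le\gamma\le\infty$ and $\frac2\gamma+\frac dp=\frac d2$. We fix
\[
\nu=\frac{d-2}2,\qquad q=\frac{2d}{d-2},\qquad \rho=\frac{2d^2}{d^2-2d+4},\qquad m=\frac{2d^2}{(d-2)^2}.
\]
Then $(q,\rho)$ is admissible, $2<\rho<\min(q,d)$, $\frac1m=\frac1\rho-\frac1d$ and $\frac2q+\frac dm=\nu$. Set
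\[
F(u)=|u|^{q-2}u,\qquad \cE(u)=\frac12\|u\|_{\dot H^1_V}^2+\frac1q\|u\|_q^q,\qquad Z(I)=L^q_t(I;L^m_x).
\]
Sobolev's inequality gives $\|u\|_Z\lesssim\|\nabla u\|_{L^q_tL^\rho_x}$, and H\"older's inequality gives
\begin{align}
\|\nabla F(u)\|_{L^{q'}_tL^{\rho'}_x}&\lesssim\|u\|_Z^{q-2}\|\nabla u\|_{L^q_tL^\rho_x},\label{n1}\\
\|F(u)-F(v)\|_{L^{q'}_tL^{\rho'}_x}&\lesssim(\|u\|_Z+\|v\|_Z)^{q-2}\|u-v\|_{L^q_tL^\rho_x}.\label{n2}
\end{align}
A \emph{solution} on $I$ is a function $u\in C(I;\dot H^1)$ with $\nabla u\in L^q_{\rm loc}(I;L^\rho)$ which satisfies the equation in the sense of distributions.

We will use the refined Sobolev inequality of G\'erard, Meyer, Oru \cite{GMO},
\begin{equation}\label{gmo}
\|f\|_q\lesssim\|\nabla f\|_2^{2/q}\Big(\sup_NN^{-\nu}\|P_Nf\|_\infty\Big)^{1-2/q},
\end{equation}
and the following two results.

\begin{proposition}[Strichartz estimates, \cite{Mi}]\label{str}
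Let $V\in L^{d/2}$ be coercive, and let $(\gamma,p)$ and $(\tilde\gamma,\tilde p)$ be admissible, endpoints included. Then
\begin{equation}\label{duh}
u(t)=e^{it\Delta_V}f-i\int_0^te^{i(t-s)\Delta_V}\Phi(s)\dd s
\end{equation}
satisfies $\|u\|_{L^\gamma_tL^p_x}\lesssim\|f\|_2+\|\Phi\|_{L^{\tilde\gamma'}_tL^{\tilde p'}_x}$ on $\R\times\R^d$.
\end{proposition}

This is Theorem 1.12 in the arXiv version of \cite{Mi}; see also Goldberg \cite{Go}. By Lemma 1.3 and Theorem 1.4 of \cite{Mi}, $\cL$ has no eigenvalues or resonances and its spectrum is absolutely continuous, so no spectral projection is needed.

\begin{proposition}[The case $V=0$, \cite{CKSTT,RV,Vi}]\label{free}
If $V=0$ and $\|u_0\|_{\dot H^1}\le A$, the solution of \eqref{nls} is global and $\|\nabla u\|_{L^\gamma_tL^p_x}\le C(A)$ for all admissible $(\gamma,p)$. In particular $\|u\|_{Z(\R)}\le C(A)$.
\end{proposition}

\section{Preliminaries on Schr\"odinger operators and local theory}
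Let $S=D^{-1}VD^{-1}$, so that $\|f\|^2_{\dot H^1_V}=\langle(1+S)Df,Df\rangle$.

\begin{lemma}\label{fred}
The Potential Hypothesis implies that $V$ is coercive. If $V\in L^{d/2}$ is coercive and $\frac d{d-1}<p<d$, then $1+S$ is invertible on $L^p$, and on $L^2\cap L^p$ its inverse agrees with the inverse on $L^2$.
\end{lemma}
\begin{proof}
For such $p$, the Hardy--Littlewood--Sobolev inequality gives $\|S\|_{L^p\to L^p}\le C(d,p)\|V\|_{d/2}$. By Rellich's theorem $S$ is compact on $L^p$ when $V\in C_c$, and hence for all $V\in L^{d/2}$.

Assume the Potential Hypothesis. Letting $\theta\to\infty$ in (iii) shows that $V_2\ge0$, so $V\ge-\nu^2|x|^{-2}$. Hardy's inequality is strict for nonzero functions in $\dot H^1$. Thus $1+S$ is nonnegative and injective on $L^2$. Since $S$ is compact, $V$ is coercive.

If $V$ is coercive, then $1+S$ is injective on $L^2\cap L^p$, so it is invertible there by the Fredholm alternative. On $L^p$ it therefore has dense range. Being Fredholm of index zero, it is invertible.
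\end{proof}

From now until the end of Section 4.1 we assume only that $V\in L^{d/2}$ is coercive. Then $\cL^{1/2}$ extends to an isomorphism from $\dot H^1$ onto $L^2$, and $e^{it\Delta_V}$ extends to a unitary group on $\dot H^1_V$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator.

\begin{lemma}[Norm equivalence]\label{equiv}
For $\frac d{d-1}<p<d$ and $f\in\dot H^1$,
\begin{equation}\label{diff}
\|(\cL^{1/2}-D)f\|_p\le C\|V\mathcal Mf\|_{\frac{dp}{d+p}},
\end{equation}
and $\|\cL^{1/2}f\|_p\sim\|\nabla f\|_p$.
\end{lemma}
\begin{proof}
For $\lambda>0$ let $R_\lambda=(\cL+\lambda)^{-1}$ and $R^0_\lambda=(-\Delta+\lambda)^{-1}$. Let $\cL^{-1}=D^{-1}(1+S)^{-1}D^{-1}$, which maps $\dot H^{-1}$ to $\dot H^1$. Testing the equation against the negative part of the solution and using coercivity, we see that $R_\lambda$ and $\cL^{-1}$ preserve positivity. For $0\le g\in L^{q'}$ we have $\cL(\cL^{-1}g-R_\lambda g)=\lambda R_\lambda g\ge0$, so $R_\lambda g\le\cL^{-1}g$. Hence, for $0\le g\in L^2$,
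\[
R_\lambda g=R^0_\lambda g-R_\lambda VR^0_\lambda g\le R^0_\lambda g+\cL^{-1}|V|R^0_\lambda g.
\]
Integrating in $\lambda$, we obtain
\[
\frac1\pi\int_0^\infty\lambda^{-1/2}R_\lambda g\dd\lambda\le Kg,\qquad K=D^{-1}\big(1+(1+S)^{-1}D^{-1}|V|D^{-1}\big).
\]
By Lemma \ref{fred}, $K$ is bounded from $L^{p'}$ to $L^{dp'/(d-p')}$, which is the dual of $L^{dp/(d+p)}$.

For $f,g\in H^1$, the spectral theorem and the resolvent identity give
\[
\langle(\cL^{1/2}-D)f,g\rangle=\frac1\pi\int_0^\infty\lambda^{1/2}\langle VR^0_\lambda f,R_\lambda g\rangle\dd\lambda.
\]
The kernel of $\lambda R_\lambda^0$ is positive, radially decreasing and of integral one, so $\lambda|R^0_\lambda f|\le\mathcal Mf$. Therefore
\[
|\langle(\cL^{1/2}-D)f,g\rangle|\le\int|V|\,\mathcal Mf\;K|g|\dd x.
\]
This extends by density to $f\in\dot H^1$ and $g\in L^2$, and \eqref{diff} follows by duality.

By \eqref{diff}, the maximal inequality and Sobolev's inequality, $B=\cL^{1/2}D^{-1}$ is bounded on $L^p$ for all $p$ in the stated range. The range is invariant under $p\mapsto p'$, so $B^*$ is bounded too. Since $B^*B=1+S$, so is $B^{-1}=(1+S)^{-1}B^*$.
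\end{proof}

Apply Proposition \ref{str} to $\cL^{1/2}u$ and use Lemma \ref{equiv}. We find that the function \eqref{duh} belongs to $C_t\dot H^1$ and obeys
\begin{equation}\label{str1}
\|\nabla u\|_{L^\gamma_tL^p_x}\lesssim\|\nabla f\|_2+\|\nabla\Phi\|_{L^{q'}_tL^{\rho'}_x}\qquad\text{for admissible $(\gamma,p)$ with $p<d$},
\end{equation}
whenever the right side is finite. We also have
\begin{equation}\label{decay}
\lim_{|t|\to\infty}\|e^{it\Delta_V}f\|_q=0\qquad\text{for } f\in\dot H^1.
\end{equation}
Indeed, for $f\in H^1$ this function of $t$ is uniformly continuous and square integrable, and $H^1$ is dense in $\dot H^1$. In particular $e^{it\Delta_V}\to0$ weakly on $L^2$.

The next proof follows Kato \cite{Ka} and Cazenave, Weissler \cite{CW}, and Ozawa \cite{Oz} for the energy.

\begin{lemma}[Local theory]\label{local}
For every $u_0\in\dot H^1$, \eqref{nls} has a unique maximal solution $u$, and $\cE(u(t))$ is constant. If $v\in L^\infty(I;\dot H^1)\cap Z(I)$ is a weakly continuous distributional solution which agrees with $u$ at one time, then $v=u$ wherever both are defined.
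\end{lemma}
\begin{proof}
Let $\ell=e^{it\Delta_V}u_0$. Given a small $\delta>0$, choose a bounded interval around $0$ on which $\|\nabla\ell\|_{L^q_tL^\rho_x}\le\delta$. The set
\[
\big\{w\in L^q_tL^\rho_x:\ \|\nabla w\|_{L^\infty_tL^2_x}+\|\nabla w\|_{L^q_tL^\rho_x}\le\delta\big\}
\]
is complete in the metric of $L^q_tL^\rho_x$. Consider the map $w\mapsto-i\int_0^te^{i(t-s)\Delta_V}F(\ell+w)\dd s$. It takes values in $L^q_tL^\rho_x$, because $F(\ell+w)\in L^\infty_tL^{q'}_x\subset L^2_tL^{q'}_x$. It preserves the set by \eqref{str1} and \eqref{n1}, and it is a contraction by \eqref{n2}. This proves existence.

For uniqueness, let $w=u-v$. It vanishes at one time, and $\partial_tw$ is locally bounded in $\dot H^{-1}$. So $w$ is locally bounded in $\dot H^{-1}\cap\dot H^1\subset H^1\subset L^\rho$, and it is the Duhamel integral of $F(u)-F(v)$. Proposition \ref{str} and \eqref{n2}, applied on successive short intervals, give $w=0$.

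For the energy, let $Y=\dot W^{1,\rho'}$. Locally in time, $F(u)\in L^{q'}_tY$ by \eqref{n1}. Also $\cL u$ and $F(u)$, and hence $\partial_tu$, lie in $L^q_tY^*$, because $V$ and $|u|^{q-2}$ are bounded in $L^{d/2}$ and $u\in Z$. The $L^2$ identity for the linear equation satisfied by $\cL^{1/2}u$ reads
\[
\frac{\mathrm d}{\mathrm dt}\frac12\|u\|^2_{\dot H^1_V}=\Im\langle F(u),\cL u\rangle.
\]
By convexity, $\frac1q\|u(t+s)\|_q^q-\frac1q\|u(t)\|_q^q$ lies between the two values of $\Re\langle F(u(t')),u(t+s)-u(t)\rangle$ at $t'=t$ and $t'=t+s$. After division by $s$, both converge in $L^1_{\rm loc}$ to $\Re\langle F(u),\partial_tu\rangle=-\Im\langle F(u),\cL u\rangle$ as $s\to0$. Thus the energy is constant.
\end{proof}

\begin{lemma}[Scattering norm]\label{scat}
If $u$ is a solution on $I$ with $\|u\|_{L^\infty_t\dot H^1}\le A$ and $\|u\|_{Z(I)}\le L$, then
\begin{equation}\label{bound}
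\|\nabla u\|_{L^\gamma_tL^p_x}+\|\nabla F(u)\|_{L^{q'}_tL^{\rho'}_x}\le C(A,L,p)
\end{equation}
for admissible $(\gamma,p)$ with $p<d$. If a maximal solution has $\|u\|_{Z([t_0,T_{\max}))}<\infty$, then $T_{\max}=\infty$, there are $u_+,\tilde u_+$ as in Theorem \ref{main}, and $\cE(u)=\frac12\|u_+\|^2_{\dot H^1_V}$. The same holds backward in time.
\end{lemma}
\begin{proof}
To obtain \eqref{bound}, divide $I$ into intervals on which the $Z$ norm is small, and use \eqref{str1} and \eqref{n1}. In the second statement, \eqref{bound} and \eqref{str1} show that $e^{-it\Delta_V}u(t)$ has a limit $u_+$ in $\dot H^1$ as $t\to T_{\max}$. Lemma \ref{local} then forces $T_{\max}=\infty$. The formula for the energy follows from \eqref{decay}.

Let $g=\cL^{1/2}u_+$. Since $Ve^{it\Delta_V}g\in L^2_tL^{q'}_x$, Duhamel's formula shows that $e^{-it\Delta}e^{it\Delta_V}g$ converges in $L^2$. Call the limit $D\tilde u_+$. By \eqref{diff} with $p=2$,
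\[
\|e^{it\Delta_V}u_+-e^{it\Delta}\tilde u_+\|_{\dot H^1_V}\le\|e^{it\Delta_V}g-e^{it\Delta}D\tilde u_+\|_2+C\|e^{it\Delta}\tilde u_+\|_q\to0.\qedhere
\]
\end{proof}

\section{Convergence lemmas and nonlinear profiles}
Call a sequence $(x_n,h_n)\in\R^d\times(0,\infty)$ \emph{trivial} if it is identically $(0,1)$, and \emph{escaping} if $|x_n|+|\log h_n|\to\infty$. For a sequence of either kind set
\[
V_n(y)=h_n^2V(x_n+h_ny),\qquad V_\infty=\begin{cases}V&\text{in the trivial case},\\0&\text{in the escaping case}.\end{cases}
\]
In this section the subscripts $n$ and $\infty$ on $V$, $\cL$, $B$, $S$ and $\cE$ refer to these potentials. By scaling, the estimates of Section 2 hold for $V_n$ with constants independent of $n$. Part (b) of the next lemma is an analogue of \cite[Proposition 3.3]{CLZ}.

\begin{lemma}\label{conv}
{\rm(a)} If $f\in L^q$, then $\|(V_n-V_\infty)f\|_{q'}\to0$.\\
{\rm(b)} If $g\in L^2$, then $e^{it\Delta_{V_n}}g\to e^{it\Delta_{V_\infty}}g$ in $L^\infty_tL^2_x\cap L^q_tL^\rho_x(\R\times\R^d)$.\\
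{\rm(c)} If $f_n\rightharpoonup f$ in $\dot H^1$, then $\cL_n^{1/2}f_n\rightharpoonup\cL_\infty^{1/2}f$ in $L^2$.
\end{lemma}
\begin{proof}
Only the escaping case needs proof. In (a), since $\|V_n\|_{d/2}=\|V\|_{d/2}$, we may assume $V,f\in C_c$ and argue along subsequences. If $h_n\to0$, then $\|V_n\|_\infty\to0$. If $h_n\to\infty$, then $\|V_n\|_{q'}\to0$, because $q'<d/2$. If $h_n\sim1$ and $|x_n|\to\infty$, the supports of $V_n$ and $f$ are eventually disjoint.

By Proposition \ref{str}, the norm of the difference in (b) is at most $C\|V_ne^{it\Delta}g\|_{L^2_tL^{q'}_x}$. This tends to zero by (a) and dominated convergence.

For (c), let $g\in L^2$. By (a) and \eqref{diff}, $B_ng\to g$ and $S_ng\to0$ in $L^2$. Hence $B_n^*g-g=B_n^*(g-B_ng)+S_ng\to0$, and $\langle\cL_n^{1/2}f_n,g\rangle=\langle Df_n,B_n^*g\rangle\to\langle Df,g\rangle$.
\end{proof}

\begin{lemma}[Weak limits]\label{weak}
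Let $u_n$ be solutions with potentials $V_n$ on intervals $I_n$, bounded in $L^\infty(I_n;\dot H^1)\cap Z(I_n)$. Let $I$ be an interval each of whose compact subintervals lies in $I_n$ for large $n$. Then, along a subsequence, $u_n(t)\rightharpoonup U(t)$ in $\dot H^1$, locally uniformly in $t\in I$. The limit $U$ is a solution on $I$ with potential $V_\infty$, and $\|U\|_{Z(I)}\le\liminf\|u_n\|_{Z(I_n)}$.
\end{lemma}
\begin{proof}
The derivatives $\partial_tu_n$ are bounded in $\dot H^{-1}$, so the Arzel\`a--Ascoli theorem gives a weakly continuous limit $U$. Fatou's lemma gives the bound in $Z(I)$. By Rellich's theorem and Lemma \ref{conv}(a), $U$ solves the equation with potential $V_\infty$ in the sense of distributions. By Lemma \ref{local}, it agrees with the maximal solution having the same value at some time of $I$. By Lemma \ref{scat}, the lifespan of that solution contains $I$.
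\end{proof}

The following lemma is a form of Bourgain's concentration argument \cite{Bo}.

\begin{lemma}[Concentration]\label{bubble}
For each $A>0$ there is $c_0=c_0(A)>0$ with the following property. If $u$ is a solution on a compact interval $I$ with $\|u\|_{L^\infty_t\dot H^1}\le A$ and $\|u\|_{Z(I)}=1$, then there are $t_0$, $x_0$ and $h>0$ such that $[t_0,t_0+c_0h^2]\subset I$ and
\begin{equation}\label{conc}
h^\nu\Big|\int u(t,x_0+hy)\psi(y)\dd y\Big|\ge c_0\qquad\text{for }t_0\le t\le t_0+c_0h^2.
\end{equation}
In particular, $\|u(t_0)\|_q\gtrsim c_0$.
\end{lemma}
\begin{proof}
Implicit constants here depend on $A$. Bernstein's inequality gives $\|P_{\le N_0}u\|_{Z(I)}\lesssim(|I|N_0^2)^{1/q}$. So $\|P_{>N_0}u\|_{Z(I)}\ge\frac12$ for some $N_0\sim|I|^{-1/2}$.

Take an admissible pair $(\gamma,p)$ with $\gamma<q$ and $p<d$. By \eqref{bound}, $P_{>N_0}u$ is bounded in $L^\gamma_tL_x^{dp/(d-p)}$. The $Z$ norm interpolates between this norm and that of $L^\infty_tL^q_x$. Hence $\|P_{>N_0}u(t_1)\|_q\gtrsim1$ for some $t_1\in I$. By \eqref{gmo}, there are $N\gtrsim N_0$ and $x_0$ with $|P_Nu(t_1,x_0)|\gtrsim N^\nu$. Finally,
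\[
\|\partial_tP_Nu\|_\infty\lesssim N^{\nu+2}\|\partial_tu\|_{\dot H^{-1}}\lesssim N^{\nu+2}.
\]
Since $|I|\gtrsim N^{-2}$, the lower bound persists on a subinterval of $I$ of length comparable to $N^{-2}$. Take $h=1/N$.
\end{proof}

The next proposition takes the place of both the profile decomposition and the stability theorem.

\begin{proposition}[Existence of a large profile]\label{profile}
For each $A>0$ there is $C_A$ with the following property. Let $J>C_A$ be an integer, and let $u_n$ be solutions of \eqref{nls} on $[0,T_n]$ with
\[
\|u_n\|_{L^\infty_t\dot H^1}\le A,\qquad\|u_n\|^q_{Z([0,T_n])}=J,\qquad u_n(0)\rightharpoonup\varphi\ \text{ in }\dot H^1.
\]
Then $\limsup T_n>0$. Moreover, there is a solution $U$ with potential $V$ on an interval $I$ such that $\|U\|^q_{Z(I)}\ge J/C_A$ and one of the following holds:\\
{\rm(a)} $I=[0,s_+)$ and $U(0)=\varphi$;\\
{\rm(b)} $\cE(U)\le\frac12\limsup\|u_n(0)\|^2_{\dot H^1_V}$.
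\end{proposition}
\begin{proof}
We pass to subsequences freely. The constants $c_1,c_2$ below are positive and depend on $A$, but not on $J$.

\smallskip\noindent{\bf Step 1. Frames.}
Divide $[0,T_n]$ into $J$ intervals of unit $Z$ norm. Lemma \ref{bubble} gives sequences $(t_n^j,x_n^j,h_n^j)$, $1\le j\le J$, which we call frames. Two frames $(t_n,x_n,h_n)$ and $(t_n',x_n',h_n')$ are equivalent if
\[
\Big|\log\frac{h_n'}{h_n}\Big|+\frac{|t_n'-t_n|}{h_n^2}+\frac{|x_n'-x_n|}{h_n}
\]
is bounded. We may assume that for any two of our frames this quantity is bounded or tends to infinity.

For each equivalence class, choose a frame $(t_n,x_n,h_n)$ equivalent to its members. We can arrange that $(x_n,h_n)$ is trivial or escaping, and that either $t_n\equiv0$ or $t_n/h_n^2\to+\infty$. The functions
\[
U_n(s,y)=h_n^\nu u_n(t_n+h_n^2s,x_n+h_ny)
\]
are solutions with potentials $V_n$. Let $s_+=\lim(T_n-t_n)/h_n^2$. Put $I=[0,s_+)$ if $t_n\equiv0$, and $I=(-\infty,s_+)$ otherwise. Lemma \ref{weak} gives a limit $U$ on $I$ with potential $V_\infty$ and finite $Z$ norm. We call it the profile of the class.

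For $j$ in the class, we may assume
\[
\frac{t_n^j-t_n}{h_n^2}\to s_j,\qquad\frac{x_n^j-x_n}{h_n}\to y_j,\qquad\frac{h_n^j}{h_n}\to\mu_j>0.
\]
The intervals $(s_j,s_j+c_0\mu_j^2)$ are disjoint and contained in $I$; in particular $I$ is not empty. On the $j$th of them, \eqref{conc} gives $\mu_j^\nu|\int U(s,y_j+\mu_jy)\psi(y)\dd y|\ge c_0$. By H\"older's inequality, $\|U(s)\|_m\gtrsim c_0\mu_j^{-2/q}$ and $\|U(s)\|_q\gtrsim c_0$ there. Therefore
\begin{equation}\label{count}
\|U\|^q_{Z(I)}\ge c_1\,\#\{j\text{ in the class}\},\qquad\cE_\infty(U)\ge c_1.
\end{equation}

\smallskip\noindent{\bf Step 2. Each class accounts for a fixed part of the data.}
Define unitary operators on $L^2$ by
\[
G_ng(x)=h_n^{-d/2}g\Big(\frac{x-x_n}{h_n}\Big),\qquad\cU_n=e^{-it_n\Delta_V}G_n.
\]
Let $f_n=\cL^{1/2}u_n(0)$, and let $g$ be the weak limit of $\cU_n^{-1}f_n$. If $t_n\equiv0$, then $\cU_n^{-1}f_n=\cL_n^{1/2}U_n(0)$, so $g=\cL_\infty^{1/2}U(0)$ by Lemma \ref{conv}(c).

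Suppose that $t_n/h_n^2\to\infty$. For $g'\in L^2$ and $s\in I$, Duhamel's formula gives
\[
\langle\cL_n^{1/2}U_n(s),e^{is\Delta_{V_n}}g'\rangle-\langle\cU_n^{-1}f_n,g'\rangle=-i\int_{-t_n/h_n^2}^s\langle\cL_n^{1/2}F(U_n),e^{i\sigma\Delta_{V_n}}g'\rangle\dd\sigma.
\]
Estimate the right side by \eqref{bound} and Lemma \ref{equiv}, and let $n\to\infty$ using Lemma \ref{conv}. We obtain
\[
\big|\langle e^{-is\Delta_{V_\infty}}\cL_\infty^{1/2}U(s)-g,g'\rangle\big|\le C(A,J)\,\|e^{i\sigma\Delta_{V_\infty}}g'\|_{L^q((-\infty,s);L^\rho)}.
\]
The right side tends to zero as $s\to-\infty$. By Lemma \ref{scat}, $U$ scatters backward in time to some $e^{is\Delta_{V_\infty}}U_-$. Hence $g=\cL_\infty^{1/2}U_-$ and
\begin{equation}\label{en}
\cE_\infty(U)=\tfrac12\|g\|_2^2\le\tfrac12\limsup\|u_n(0)\|^2_{\dot H^1_V}.
\end{equation}
In both cases $\cE_\infty(U)\lesssim\|g\|_2^2+\|g\|_2^q$. So \eqref{count} implies $\|g\|_2\ge c_2$.

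\smallskip\noindent{\bf Step 3. The number of classes is bounded.}
Let $\cU_n$ and $\cU_n'$ belong to different classes. We claim that for all $g,g'\in L^2$,
\[
\langle\cU_ng,\cU_n'g'\rangle=\langle e^{i(t_n'-t_n)\Delta_V}G_ng,G_n'g'\rangle\to0.
\]
If both $(x_n,h_n)$ and $(x_n',h_n')$ are trivial, then $|t_n'-t_n|\to\infty$, and the claim follows from \eqref{decay}. If one of them is escaping, Lemma \ref{conv}(b) allows us to replace $\Delta_V$ by $\Delta$. We may then assume $\hat g,\hat g'\in C_c^\infty(\R^d\setminus\{0\})$. If $|\log(h_n'/h_n)|\to\infty$, the Fourier supports are eventually disjoint. If the scales are comparable and $|t_n'-t_n|/h_n^2\to\infty$, we use the free dispersive estimate. In the remaining case $|x_n'-x_n|/h_n\to\infty$, and we use the Riemann--Lebesgue lemma.

Index the classes by $k$. The claim gives
\[
0\le\Big\|f_n-\sum_k\cU_n^kg^k\Big\|_2^2=\|f_n\|_2^2-\sum_k\|g^k\|_2^2+o(1).
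\]
By Step 2, there are at most $CA^2/c_2^2$ classes.

\smallskip\noindent{\bf Step 4. Conclusion.}
By \eqref{count}, the profile of the largest class satisfies $\|U\|^q_{Z(I)}\ge c(A)J$. Also $\|U\|_{L^\infty_t\dot H^1}\le A$. If $J$ is large in terms of $A$, Proposition \ref{free} shows that its sequence $(x_n,h_n)$ cannot be escaping. So this sequence is trivial and $V_\infty=V$. For $j$ in this class, $T_n\ge c_0(h_n^j)^2\to c_0\mu_j^2>0$. Finally, (a) holds if $t_n\equiv0$, and otherwise (b) holds by \eqref{en}.
\end{proof}

\section{Proof of the main theorems}
\subsection{Global existence and critical elements}
Every maximal solution is global. Indeed, it is bounded in $\dot H^1$, say by $A$, because the energy is conserved. Suppose that $T_{\max}<\infty$, and fix an integer $J>C_A$. By Lemma \ref{scat}, there are intervals near $T_{\max}$, with lengths tending to zero, on each of which $\|u\|_Z^q=J$. This contradicts Proposition \ref{profile}. Negative times follow by time reversal.

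Write $u_\varphi$ for the global solution with data $\varphi$, and set
\[
\Lambda(E)=\sup\{\|u_\varphi\|_{Z(\R)}:\cE(\varphi)\le E\},\qquad E_*=\sup\{E\ge0:\Lambda(E)<\infty\}.
\]

\begin{lemma}\label{ps}
Suppose that $E_*<\infty$ and that
\[
\limsup\cE(\varphi_n)\le E_*,\qquad\|\varphi_n\|_q\ge\eta>0,\qquad\|u_{\varphi_n}\|_{Z([0,\infty))}\to\infty,
\]
where infinite norms are allowed. Then a subsequence of $\varphi_n$ converges in $\dot H^1$. Its limit $\varphi$ satisfies $\cE(\varphi)=E_*$ and $\|u_\varphi\|_{Z([0,\infty))}=\infty$.
\end{lemma}
\begin{proof}
We may assume $\varphi_n\rightharpoonup\varphi$. For each large $J$, apply Proposition \ref{profile} on the intervals $[0,T_n]$ where $\|u_{\varphi_n}\|_Z^q=J$. In case (b) we have $\cE(U)\le E_*-\eta^q/q$. Hence
\[
(J/C_A)^{1/q}\le\max\big\{\|u_\varphi\|_{Z([0,\infty))},\ \Lambda(E_*-\eta^q/q)\big\}.
\]
The last quantity is finite and $J$ is arbitrary, so $\|u_\varphi\|_{Z([0,\infty))}=\infty$. Thus $\cE(\varphi)\ge E_*$. Both terms of the energy are weakly lower semicontinuous. It follows that $\cE(\varphi)=E_*$ and $\|\varphi_n\|_{\dot H^1_V}\to\|\varphi\|_{\dot H^1_V}$, so the convergence is strong.
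\end{proof}

\begin{proposition}[Critical element]\label{crit}
If $E_*<\infty$, there is a nonzero solution $u_c$ such that $\{u_c(t):t\ge0\}$ is precompact in $\dot H^1$.
\end{proposition}
\begin{proof}
By Lemma \ref{bubble}, there is $\eta_0>0$ such that, for solutions of energy at most $E_*+1$ and all intervals $I$,
\begin{equation}\label{small}
\sup_{t\in I}\|u(t)\|_q\le\eta_0\quad\Longrightarrow\quad\|u\|_{Z(I)}\le1.
\end{equation}
Choose solutions $u_n$ with $\cE(u_n)\le E_*+\frac1n$, and compact intervals $I_n$ with $\|u_n\|_{Z(I_n)}\ge n+1$. Let $\varphi_n$ be the value of $u_n$ at the first time in $I_n$ at which $\|u_n\|_q\ge\eta_0$. By \eqref{small}, Lemma \ref{ps} applies to $\varphi_n$. It gives a solution $u_c$ with
\[
\cE(u_c)=E_*,\qquad\|u_c(0)\|_q\ge\eta_0,\qquad\|u_c\|_{Z([t,\infty))}=\infty\quad\text{for all }t.
\]
By Lemma \ref{ps} again, it suffices to show that $\inf_{t\ge0}\|u_c(t)\|_q>0$.

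Suppose that $t_n\ge0$ and $\|u_c(t_n)\|_q\to0$. Let $s_n$ be the last time in $[0,t_n]$ with $\|u_c(s_n)\|_q\ge\eta_0$. Along a subsequence, $u_c(s_n)\to\varphi$ with $\|u_\varphi\|_{Z([0,\infty))}=\infty$. By Proposition \ref{profile}, the $Z$ norm of $u_c$ is uniformly bounded on all sufficiently short intervals, and hence on all intervals of any fixed length. So Lemma \ref{weak} gives $u_c(s_n+t)\rightharpoonup u_\varphi(t)$, locally uniformly in $t$.

If $t_n-s_n$ has a finite limit point $t_*$, then $u_\varphi(t_*)=0$, which is impossible. If $t_n-s_n\to\infty$, then $\|u_\varphi(t)\|_q\le\eta_0$ for all $t>0$, which contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Global existence was shown above. If zero is the only solution with precompact forward orbit, then $E_*=\infty$ by Proposition \ref{crit}, and Lemma \ref{scat} gives scattering. The spacetime bound follows from Sobolev's inequality and \eqref{bound} with $(\gamma,p)=\big(\frac{2(d+2)}{d-2},\frac{2d(d+2)}{d^2+4}\big)$, for which $p<d$.

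Conversely, a scattering solution has $\|u(t)\|_q\to0$ by \eqref{decay}. If its forward orbit is precompact, then $u(t)\to0$ in $\dot H^1$, so its energy is zero.
\end{proof}

\subsection{A virial weight adapted to the potential}
We now assume the Potential Hypothesis. Write $r=|x|=e^\tau$, and denote $\frac{\mathrm d}{\mathrm d\tau}$ by a dot. The function $v(\tau)=r^2V_1(r)$ satisfies
\[
v\in L^{d/2}(\R),\qquad v\ge-\nu^2.
\]

\begin{lemma}\label{riccati}
There are bounded, locally absolutely continuous functions $z>0$ and $\omega$ on $\R$ such that
\begin{equation}\label{limits}
\lim_{\tau\to-\infty}z(\tau)>\frac12,\qquad\lim_{\tau\to+\infty}z(\tau)=\frac14,
\end{equation}
and such that $\beta:=(z+\frac12)^2-\dot z-v-\nu^2$ satisfies
\begin{equation}\label{disc}
(\beta+\omega)^2\le4z(2\omega-\dot\omega)\qquad\text{a.e.}
\end{equation}
\end{lemma}
\begin{proof}
{\bf Step 1. A Riccati equation.} Let $\kappa=\sqrt{\nu^2+1}$. We first find a bounded solution of
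\begin{equation}\label{ric}
\dot\zeta=\zeta^2-\kappa^2-v,\qquad\zeta\ge1,\qquad\lim_{\tau\to\pm\infty}\zeta(\tau)=\kappa.
\end{equation}
Solve the differential equation backward from $\zeta_n(n)=\kappa$. It can be written in the two forms
\[
\frac{\mathrm d}{\mathrm d\tau}(\zeta-1)=(\zeta+1)(\zeta-1)-(v+\nu^2),\qquad\frac{\mathrm d}{\mathrm d\tau}(\zeta-\kappa)=(\zeta+\kappa)(\zeta-\kappa)-v.
\]
Since $v+\nu^2\ge0$, the first form shows that $\zeta_n\ge1$ for $\tau\le n$, as long as $\zeta_n$ exists. The second then gives
\[
|\zeta_n(\tau)-\kappa|\le\int_\tau^\infty e^{-2(\sigma-\tau)}|v(\sigma)|\dd\sigma.
\]
The right side is bounded and tends to zero as $\tau\to\pm\infty$. So $\zeta_n$ exists on $(-\infty,n]$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a solution of \eqref{ric}.

The pair $z=\zeta-\frac12$, $\omega=1$ has $\beta=1$. It satisfies \eqref{disc}, which reduces to $z\ge\frac12$. It remains to lower $z$ near $+\infty$.

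\smallskip\noindent{\bf Step 2. Correction at infinity.} Put $b(y)=(y+\frac12)^2-\nu^2$ and $y_*=\kappa-\frac12>\frac12$. Consider the open set
\[
\Omega=\{(y,w):\ y>0,\ (b(y)+w)^2<8yw\}.
\]
Its vertical sections are intervals. It contains $(y_*,1)$, because $b(y_*)=1$. It also contains $(y,4y-b(y))$ for $\frac14\le y\le y_*$. Indeed, this amounts to $b(y)<2y$, that is, to $|y-\frac12|<\nu$, and both $\frac14$ and $\kappa-1$ are less than $\nu$. Hence there is a Lipschitz path $(y(s),w(s))$ in $\Omega$ which equals $(y_*,1)$ for $s\le0$, and is constant with $y=\frac14$ for $s\ge1$.

For small $\varepsilon>0$ define
\[
z(\tau)=y(\varepsilon\tau-1)+\zeta(\tau)-\kappa,\qquad\omega(\tau)=w(\varepsilon\tau-1).
\]
Then \eqref{limits} holds. For $\tau<1/\varepsilon$ this is the pair of Step 1. For $\tau>1/\varepsilon$, \eqref{ric} gives
\[
z=y+o(1),\qquad\dot\omega=o(1),\qquad\beta=b(z)+\kappa^2-\zeta^2-\varepsilon y'=b(y)+o(1),
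\]
uniformly as $\varepsilon\to0$. The path lies in a compact subset of $\Omega$. So $z>0$ and \eqref{disc} hold for $\tau>1/\varepsilon$ as well, once $\varepsilon$ is small.
\end{proof}

Define the weight and the vector field by
\[
a(r)=\exp\Big(2\int_0^{\log r}z(\tau)\dd\tau\Big),\qquad X(x)=a(|x|)\frac x{|x|}.
\]
Then $a'=2za/r$ and $\dv X=(2z+d-1)a/r$. By \eqref{limits}, $a(r)/r$ is bounded and
\[
\delta(R):=\sup\{a(r)/r:\ r\le1/R\ \text{ or }\ r\ge R\}\to0\qquad\text{as }R\to\infty.
\]
For $R>1$, let $\chi_R$ be a smooth radial cutoff which equals $1$ for $\frac1R\le r\le R$, is supported in $\frac1{2R}\le r\le2R$, and satisfies $|\nabla^j\chi_R|\le Cr^{-j}$ for $j\le2$. Put $X_R=\chi_R^2X$. Then
\begin{equation}\label{div}
\dv X_R\ge\frac{a(r)}r-C\delta(R).
\end{equation}
For a Lipschitz vector field $Y$, let $\cA_Y=Y\cdot\nabla+\frac12\dv Y$. This operator is skew-symmetric.

\begin{proposition}[Positive commutator]\label{comm}
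For all $f\in\Dom(\cL)$ and $R>1$,
\begin{equation}\label{pos}
2\Re\langle\cL f,\cA_{X_R}f\rangle\ge-C\delta(R)\|\nabla f\|_2^2,
\end{equation}
where $C$ does not depend on $R$ or $V_2$.
\end{proposition}
\begin{proof}
In Steps 1--3 we assume that $V_2$ is bounded, so that $\Dom(\cL)=\Dom(-\Delta+V_1)$. In Steps 1 and 2, $f$ has compact support in $\R^d\setminus\{0\}$.

\smallskip\noindent{\bf Step 1. The radial part of the potential.}
Expand $f$ in an orthonormal basis of spherical harmonics. Consider one component $r^{-\frac{d-1}2}w(r)\Theta(x/r)$, where $-\Delta_{\mathbb S^{d-1}}\Theta=\mu\Theta$ and $\mu\ge0$. On $w\in L^2(\mathrm dr)$, the operators $-\Delta+V_1$ and $\cA_X$ act by
\[
\ell w=-w''+\frac{v+\nu^2-\frac14+\mu}{r^2}\,w\qquad\text{and}\qquad aw'+\frac12a'w.
\]
Here $w\in H^1$ and $\ell w\in L^2$, so $w'$ is absolutely continuous. Put $k=\sqrt a\,w$. Since $a'/(2a)=z/r$ and $(z/r)'=(\dot z-z)/r^2$, we have
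\[
aw'+\frac12a'w=\sqrt a\,k',\qquad\sqrt a\,\ell w=-k''+\frac{2z}rk'+\frac{\mu-\beta}{r^2}k.
\]
Therefore
\[
2\Re\int_0^\infty\ell w\;\overline{\big(aw'+\tfrac12a'w\big)}\dd r=\int_0^\infty\frac{4z}r|k'|^2-\frac{2\beta}{r^2}\Re(k\bar k')+\frac{2\mu}{r^3}|k|^2\dd r.
\]
Discard the last term, which is nonnegative, and subtract $\int_0^\infty(\omega r^{-2}|k|^2)'\dd r=0$. What remains is
\[
\int_0^\infty\Big(4z|k'|^2-2(\beta+\omega)\Re\Big(\frac kr\,\bar k'\Big)+(2\omega-\dot\omega)\Big|\frac kr\Big|^2\Big)\frac{\mathrm dr}r.
\]
The integrand is nonnegative by \eqref{disc}. Parseval's identity now gives $\Re\langle(-\Delta+V_1)f,\cA_Xf\rangle\ge0$.

\smallskip\noindent{\bf Step 2. The repulsive part.}
Let $0\le g\in C_c^\infty$. Differentiating $\int V_2(\theta x)g(x)\dd x$ at $\theta=1$ and using (iii), we get $\int V_2\dv(xg)\dd x\ge0$. By mollification, the same holds for all compactly supported $0\le g\in W^{1,1}$. The choice $g=\frac ar|f|^2$ gives $2\Re\langle V_2f,\cA_Xf\rangle\ge0$.

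\smallskip\noindent{\bf Step 3. Truncation.}
Let $f\in\Dom(\cL)$ be arbitrary, and write $\chi=\chi_R$. Then $\chi f\in\Dom(\cL)$ and $\cA_{X_R}f=\chi\cA_X(\chi f)$. Thus
\[
\langle\cL f,\cA_{X_R}f\rangle=\langle\cL(\chi f),\cA_X(\chi f)\rangle+\langle2\nabla\chi\cdot\nabla f+f\Delta\chi,\cA_X(\chi f)\rangle.
\]
The first term has nonnegative real part by Steps 1 and 2. By Hardy's inequality, the second is bounded in absolute value by
\[
C\int_{\operatorname{supp}\nabla\chi}\frac ar\Big(|\nabla f|+\frac{|f|}r\Big)^2\dd x\le C\delta(R)\|\nabla f\|_2^2.
\]

\smallskip\noindent{\bf Step 4. Unbounded $V_2$.}
The potentials $\min(V_2,n)$ are bounded, satisfy (iii), and converge to $V_2$ in $L^{d/2}$. Let $\cL^{(n)}=-\Delta+V_1+\min(V_2,n)$. These operators converge to $\cL$ in norm from $H^1$ to $H^{-1}$. So $f_n=(\cL^{(n)}+1)^{-1}(\cL+1)f$ satisfies $f_n\to f$ in $H^1$ and $\cL^{(n)}f_n\to\cL f$ in $L^2$. The field $X_R$ does not depend on $n$, and \eqref{pos} passes to the limit.
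\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proposition}[Decay on average]\label{average}
Under the Potential Hypothesis, every solution of \eqref{nls} satisfies
\[
\lim_{T\to\infty}\frac1T\int_0^T\int_{\R^d}\frac{a(|x|)}{|x|}\,|u(t,x)|^q\dd x\dd t=0.
\]
\end{proposition}
\begin{proof}
Let $M_R(f)=\Im\int\bar f\,X_R\cdot\nabla f\dd x$. Since $X_R$ has compact support, $|M_R(f)|\le C_R\|\nabla f\|_2^2$. We claim that if $u$ is given by \eqref{duh} with $f\in\dot H^1$ and $\Phi\in L^{q'}([0,T];\dot W^{1,\rho'})$, then
\begin{equation}\label{virial}
M_R(u(T))-M_R(u(0))\ge\int_0^T2\Re\langle\Phi,\cA_{X_R}u\rangle-C\delta(R)\|\nabla u\|_2^2\dd t.
\end{equation}
Suppose first that $f\in\Dom(\cL)$ and $\Phi\in C_t\Dom(\cL)$. Then $u\in C_t\Dom(\cL)\cap C^1_tL^2$ and
\[
\frac{\mathrm d}{\mathrm dt}M_R(u)=2\Re\langle\cL u+\Phi,\cA_{X_R}u\rangle,
\]
so \eqref{virial} follows from \eqref{pos}. If $f\in H^1$ and $\Phi\in C_tH^1$, apply this case to $(1+\varepsilon\cL)^{-1}u$ and let $\varepsilon\to0$. In general, approximate $f$ and $\Phi$ by test functions. By \eqref{str1}, the corresponding solutions converge in $C_t\dot H^1\cap L^q_t\dot W^{1,\rho}$. All terms of \eqref{virial} then converge, because $X_R$ is Lipschitz with compact support.

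Now take $\Phi=F(u)$. For a.e.\ $t$ we have $|u|^q\in W^{1,1}_{\rm loc}$, and an integration by parts gives
\[
2\Re\langle F(u),\cA_{X_R}u\rangle=\frac2d\int\dv X_R\,|u|^q\dd x.
\]
Let $A=\|u\|_{L^\infty_t\dot H^1}$. From \eqref{virial} and \eqref{div},
\[
\frac1T\int_0^T\int\frac ar\,|u|^q\dd x\dd t\le\frac{d\,C_RA^2}T+C\delta(R)(A^2+A^q).
\]
Let $T\to\infty$, and then $R\to\infty$.
\end{proof}

Suppose that a nonzero solution has a precompact forward orbit. By conservation of energy, the closure of the orbit does not contain zero. The functional $f\mapsto\int\frac ar|f|^q$ is continuous on $\dot H^1$ and positive for $f\ne0$. It therefore has a positive lower bound on the orbit, contrary to Proposition \ref{average}. Theorem \ref{main} now follows from Lemma \ref{fred} and Theorem \ref{reduction}.\qed

\section{Two examples}
We first show that the constant in the Potential Hypothesis is optimal.

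\begin{proposition}\label{sharp}
For every $c>\nu^2$ there is a radial $V\in C_c^\infty(\R^d)$ with $V\ge-c|x|^{-2}$ for which \eqref{nls} has a nonzero time-independent solution. In particular, Theorem \ref{main} fails for this $V$.
\end{proposition}
\begin{proof}
Since the Hardy constant is sharp, there is $f\in C_c^\infty(\R^d\setminus\{0\})$ with $\int|\nabla f|^2<c\int|x|^{-2}|f|^2$. Let $V=-c\chi|x|^{-2}$, where $\chi\in C_c^\infty(\R^d\setminus\{0\})$ is radial, $0\le\chi\le1$, and $\chi=1$ on the support of $f$. Then $\cE(\varepsilon f)<0$ for small $\varepsilon>0$. The energy is weakly lower semicontinuous on $\dot H^1$, and
\[
\cE(g)\ge\tfrac12\|\nabla g\|_2^2-\tfrac12\|V\|_{d/2}\|g\|_q^2+\tfrac1q\|g\|_q^q\ge\tfrac12\|\nabla g\|_2^2-C.
\]
So it has a minimizer $Q\neq0$. Replacing $Q$ by $\min(|Q|,\|V\|_\infty^{1/(q-2)})$ does not increase the energy, so we may take $Q$ bounded. It solves $\Delta_VQ=F(Q)$. Thus $\Delta Q\in L^{q'}\cap L^\infty$ and $\nabla Q\in L^\rho$, so $u(t)=Q$ is a solution in our sense.
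\end{proof}

The field $X$ of Section 4.2 is Lipschitz, has positive divergence, and has a nonnegative commutator with $\cL$. Coercivity alone does not guarantee that such a field exists.

\begin{proposition}\label{nogo}
There are a bounded, compactly supported, radial, coercive potential $V$ and a real Schwartz function $\phi$ such that $\langle\cL\phi,\cA_Y\phi\rangle<0$ for every Lipschitz vector field $Y$ with $\dv Y>0$ a.e.
\end{proposition}
\begin{proof}
Let $K>1$ and $0<\varepsilon<1$. Choose a smooth positive radial $\phi$ as follows. For $r\ge1$ it is the decaying solution of $\Delta\phi=\phi$ with $\phi(1)=1$. For $r\le1-\varepsilon$ it equals $\frac12$. In the shell $\Sigma=\{1-\varepsilon<r<1\}$ it lies between $\frac12$ and $2$. Let $e=K$ for $r\le1-\varepsilon$, $e=-K$ in $\Sigma$, and $e=0$ for $r\ge1$. Set $V=\Delta\phi/\phi-1+e$.

Then $V=0$ for $r\ge1$, and $\cL\phi=(e-1)\phi$. The divergence theorem gives
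\[
2\langle\cL\phi,\cA_Y\phi\rangle=\int e\,\dv(\phi^2Y)\dd x=\frac K2\int_{r<1-\varepsilon}\dv Y\dd x-K\int_{r<1}\dv Y\dd x<0.
\]
To check coercivity, write $f=\phi g$. An integration by parts gives
\begin{align*}
\int_{r<1}|\nabla f|^2+V|f|^2&=\int_{r<1}\phi^2\big(|\nabla g|^2+(e-1)|g|^2\big)+\phi'(1)\int_{r=1}|g|^2\\
&\ge\frac14\int_{r<1}\big(|\nabla g|^2+(K-1)|g|^2\big)-8K\int_\Sigma|g|^2-|\phi'(1)|\int_{r=1}|g|^2.
\end{align*}
The number $\phi'(1)$ depends only on $d$. First take $K$ large and use the trace inequality. Then take $\varepsilon$ small and use the H\"older and Sobolev inequalities. The right side is then at least $\frac18\|g\|^2_{H^1(r<1)}$, which controls $\int_{r<1}|\nabla f|^2$. Since $V$ vanishes outside the unit ball, it is coercive.
\end{proof}

\end{document}
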